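# Energy-stable flux reconstruction: curved meshes, a converse theorem, and an order barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montoya and Zingg proved that a class of flux reconstruction (FR) schemes is energy stable for constant-coefficient scalar advection on affine meshes. We extend their estimate, for the same schemes, to variable-coefficient systems on curved meshes. We also prove convergence of order $p$, including for smooth solutions of nonlinear systems. On simplices in dimension $d\ge2$ we prove the converse of their theorem, which classifies the energy-stable FR schemes in every degree. Finally, we show that the order $p$ is exact for all of these schemes except the exactly integrated discontinuous Galerkin (DG) method.

## 1. Known results and what is new

Montoya and Zingg [1] place DG methods and the Vincent–Castonguay–Jameson–Huynh (VCJH) schemes [2–4] in one summation-by-parts (SBP) framework. Their stability theorem [1, §4.3] gives sufficient conditions for an energy estimate. It is restricted to constant-coefficient scalar advection on affine meshes, and they leave error estimates open. The best related results I know are as follows.

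* **Stable families.** Larger families have been constructed, notably in one dimension and on triangles [5–7]. These constructions give sufficient conditions for stability.
* **Curved meshes.** Cicchino et al. [8] obtain an energy estimate by changing the scheme to a split form with metric-dependent corrections. Kopriva [9] analyzes aliasing for tensor-product DG methods.
* **Errors of DG and FR.** Upwind DG has error $O(h^{p+1/2})$ for linear symmetric hyperbolic problems [10, 11]. For VCJH schemes with parameter $c$, Lambert and Nadarajah [12] prove a bound $O(h^{p+1}+|c|h^p)$ for one-dimensional advection.
* **Nonlinear systems.** Order $p$ is known for entropy-conservative and entropy-stable diagonal-norm schemes [13–15], with $p>d/2$ in [14] and $p>1+d/2$ in [15]. These results do not cover the FR schemes of [1]. Chen, Liu and Shu [15] observe rates up to half an order higher and suggest that their bound may not be sharp.

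This paper proves four results.

1. The unmodified schemes of [1] are stable and converge with order $p$ on curved meshes. The stability theorem of [1] is a special case.
2. On simplices, every energy-stable FR scheme has the form used in [1].
3. Every such scheme other than DG has worst-case order exactly $p$. If the scheme is independent of vertex numbering, the loss occurs on every shape-regular, quasi-uniform mesh family.
4. The loss already occurs for scalar advection on uniform triangular meshes, both for VCJH schemes and for the schemes of [15]. In particular, the estimate of [15] is sharp.

## 2. Setting and statements

### 2.1 The schemes

This is the framework of [1] in basis-free notation. Let $\hat T\subset\mathbb R^d$ be a convex polytope with facets $F$ and weighted outward normals $\nu_F=|F|n_F$. Let $P_p$ denote the polynomials of total degree at most $p$. Let $V\supseteq P_p$ be a finite-dimensional polynomial space closed under differentiation.

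Let $\langle\cdot,\cdot\rangle$ and $\langle\cdot,\cdot\rangle_F$ be symmetric positive semidefinite forms built from finitely many point values in $\hat T$ and $F$. They model $\int_{\hat T}uv$ and $|F|^{-1}\int_Fuv$, and their matrices may be dense. Assume that $\langle\cdot,\cdot\rangle$ is definite on $V$, with orthogonal projection $\Pi$ onto $V$, and that

$$\langle\partial_iu,v\rangle+\langle u,\partial_iv\rangle=\sum_F\nu_{F,i}\langle u,v\rangle_F\qquad(u,v\in V).\tag{1}$$

Let $k$ be a symmetric form on $V$ such that $k(\partial_iu,v)=0$ and $H=\langle\cdot,\cdot\rangle+k$ is positive definite. Define liftings $L_Fg\in V$ by $H(L_Fg,v)=\langle g,v\rangle_F$ for all $v\in V$. All forms act componentwise on vectors.

The mesh is conforming and covers a bounded or periodic domain $\Omega$. Shared facets are identified by affine maps of reference facets that match their nodes and forms. The element maps $X_T:\hat T\to T$ satisfy

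$$|DX_T|\le C_0h,\qquad J:=\det DX_T\ge h^d/C_0,\qquad |D^2X_T|\le\kappa h^2.\tag{2}$$

Let $G=J(DX_T)^{-\mathsf T}$, with columns $G_i$. The scaled normal $N_F=G\nu_F$ changes sign when viewed from the neighboring element.

For $u_t+\sum_j\partial_jf_j(u)=0$, write $f\cdot N=\sum_jN_jf_j$. With exterior trace $u^+$ and a dissipation matrix $Q$, the numerical flux is

$$f^*=\tfrac12\big(f(u)+f(u^+)\big)\cdot N_F+\tfrac12Q\,(u-u^+).$$

In reference coordinates the FR scheme is

$$\Pi(Ju_t)+\sum_i\partial_i\Pi(f\cdot G_i)+\sum_FL_F\Big(f^*-\sum_i\nu_{F,i}\Pi(f\cdot G_i)\Big)=0.\tag{3}$$

Applying $H(\cdot,v)$ and (1) gives the equivalent weak form of [1]:

$$H(\Pi(Ju_t),v)-\sum_i\langle f\cdot G_i,\partial_iv\rangle+\sum_F\langle f^*,v\rangle_F=0.\tag{4}$$

We write $\|\cdot\|$ for the $L^2$ norm. Constants never depend on $h$.

**Theorem 1 (stability and convergence).**

**(a)** *Let $f_j=A_j(x)u$ with symmetric Lipschitz matrices $A_j$. Let $Q=\lambda|A\cdot N_F|$, where $\lambda\ge0$ is bounded and may depend on the facet. On boundary facets take $\lambda=1$ and $u^+=g$.*

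*Let $J_T$ and $B_F$ be the values of $J$ and $A\cdot N_F$ at the centroids of $\hat T$ and $F$. Put*

$$B_F^-=\tfrac12(|B_F|-B_F),\qquad \gamma=\operatorname{Lip}A+\kappa\|A\|_\infty,\qquad E=\sum_TJ_TH(u_h,u_h).$$

*If $\kappa h\le c_0$, every solution $u_h$ of (3) satisfies*

$$\frac{dE}{dt}\le\sum_{F\subset\partial\Omega}\langle B_F^-g,g\rangle_F+C\gamma\Big(E+h^d\sum_{F\subset\partial\Omega}\max_F|g|^2\Big).\tag{5}$$

*Here $c_0$ and $C$ depend only on the reference operators, the number of equations, $C_0$ and $\sup\lambda$.*

**(b)** *Suppose also that $p\ge1$, that $|D^jX_T|\le C_0h^j$ for $1\le j\le p+2$, and that $A$ and the exact solution $u$ are $C^{p+1}$ up to time $t_*$. With exact boundary data and initial error $O(h^p)$, for small $h$,*

$$\max_{t\le t_*}\|u_h-u\|\le Ch^p.\tag{6}$$

**(c)** *Let $f$ be a smooth nonlinear flux with a smooth symmetric positive definite symmetrizer $S(u)$, so that each $Sf_j'$ is symmetric. Let $Q(u,u^+,N)$ be locally Lipschitz and positively homogeneous of degree one in $N$, with $Q(u,u^+,N)=Q(u^+,u,-N)$. Assume that $S(u)Q(u,u,N)$ has positive semidefinite symmetric part.*

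*Let $\Omega$ be periodic, and let the mesh, $u$ and the initial error be as in (b). If $p>1+d/2$, then for small $h$ the solution $u_h$ exists up to $t_*$ and satisfies (6).*

For constant scalar coefficients on affine meshes, $\gamma=0$ and (5) is exactly the estimate of [1]. Part (c) includes the Euler equations with Roe's flux.

### 2.2 The converse

From now on, except in §3, we assume $d\ge2$, $p\ge1$ and $V=P_p$. Meshes are affine simplicial complexes triangulating $\mathbb R^d/\mathbb Z^d$.

For each simplex and facet, let $L_{T,F}:P_p(F)\to P_p(T)$ be an **arbitrary** linear map. With unit outward normals $n$, the general FR scheme for advection is

$$u_t+a\cdot\nabla u+\sum_F\tfrac12\big(a\cdot n-\lambda|a\cdot n|\big)L_{T,F}(u^+-u)=0.\tag{7}$$

Call it *energy stable* if there are inner products $H_T$ on $P_p(T)$, independent of $a$, such that $\sum_TH_T(u,u)$ is nonincreasing for all $a\in\mathbb R^d$ and all solutions.

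**Theorem 2 (classification).** *Fix one mesh and one $\lambda>0$. Scheme (7) is energy stable if and only if there are symmetric forms $K_T$ with $K_T(P_{p-1},P_p)=0$ such that $H_T(u,v)=\int_Tuv+K_T(u,v)$ is positive definite and*

$$H_T(L_{T,F}g,v)=\int_Fgv\qquad\text{for all }g,v.\tag{8}$$

*The liftings determine $K_T$. Thus there are exactly $r(r+1)/2$ parameters per element, where $r=\binom{p+d-1}{d-1}$.*

Conservation, the SBP property and the existence of a weak form are therefore consequences of energy stability. The theorem is false for $d=1$, as the family in [5] shows.

### 2.3 The order barrier

Consider a scheme of §2.1 on a simplex. By Lemma 6 below, after multiplying all its forms by a common constant, the facet forms are exact on $P_p\times P_p$ and

$$H(u,v)=\int_{\hat T}uv+K(u,v),\qquad K(P_{p-1},P_p)=0.$$

The form $K$ combines the correction $k$ with any volume quadrature error. Put

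$$K_T(u,v)=J\,K(u\circ X_T,v\circ X_T),\qquad H_T(u,v)=\int_Tuv+K_T(u,v).$$

For linear constant-coefficient problems, (4) becomes

$$H_T(u_t,v)-\int_Tf(u)\cdot\nabla v+\int_{\partial T}f^*v=0,\tag{9}$$

where $f^*$ now uses unit normals. By Theorem 2, these are all the energy-stable FR schemes defined on a reference simplex. Exactly integrated DG is the case $K=0$. We write $H_h$ and $K_h$ for the sums over elements.

Call $K$ *vertex-symmetric* if it is invariant under the affine maps permuting the vertices of $\hat T$. The VCJH schemes have

$$K(u,v)=c\sum_{|\alpha|=p}\frac{p!}{\alpha!}\,\partial^\alpha u\,\partial^\alpha v,$$

which is vertex-symmetric when $\hat T$ is regular.

Consider the acoustic system $v_t+\nabla\rho=0$, $\rho_t+\operatorname{div}v=0$, with $Q=\lambda|A\cdot n|$ and any $\lambda\ge0$. Let $\Xi=2\pi\{1,\dots,p+2\}^d$. We use the finitely many standing waves

$$\rho=\cos(|\xi|t)\cos(\xi\cdot x+\vartheta),\qquad v=\frac{\xi}{|\xi|}\sin(|\xi|t)\sin(\xi\cdot x+\vartheta),\tag{10}$$

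with $\xi\in\Xi$ and $\vartheta\in\{0,\pi/2\}$. Start the scheme with the exact value $v_h(0)=0$ and any $\rho_h(0)$.

**Theorem 3 (order barrier).** *Let $K\ne0$. Fix $t>0$ with $\sin(|\xi|t)\ne0$ for all $\xi\in\Xi$. In each case below there is $c_1>0$ such that, for all small $h$, one of the waves (10) has*

$$\|v_h(t)-v(t)\|\ge c_1h^p.$$

**(a)** *$K$ is vertex-symmetric, and the mesh is any mesh satisfying (2) with fixed $C_0$.*

**(b)** *$K$ is arbitrary. The mesh is obtained from any fixed mesh by almost any small perturbation of its vertices, followed by scaling by $h=1/n$ and periodic repetition.*

Together with Theorem 1(b) and the $O(h^{p+1/2})$ bound for upwind DG, this shows that **DG is the only energy-stable FR scheme on a reference simplex whose worst-case order for linear symmetric systems exceeds $p$**.

**Theorem 4 (scalar advection).** *Cut the two-dimensional torus into squares of side $h$, each split by the same diagonal and with the same element maps up to translation. Discretize $u_t+u_x=0$ with the upwind flux, or any $\lambda\ge0$, using either*

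**(a)** *scheme (9) with $K$ definite on $P_p/P_{p-1}$, such as any VCJH scheme with $c\neq0$; or*

**(b)** *the nodal entropy-stable scheme of [15, 16] with entropy $u^2/2$ and a vertex-symmetric volume rule of degree exactly $2p-1$.*

*Then there is a plane-wave solution $u$ such that, for each $t_*>0$, some $c_1>0$, all small $h$ and any discrete initial data,*

$$\max_{t\le t_*}\|u_h-u\|\ge c_1h^p.$$

*In (b), the norm is the quadrature norm used in [15].*

## 3. Proof of Theorem 1

We use the classical method of freezing coefficients and, for (c), a continuation argument as in [17].

Write $|e|$ for the maximum norm on an element. Let $|e|_*$ be the maximum over the element, its neighbors and its boundary data. By norm equivalence on $V$, the quantities $\|e\|^2$, $h^d\sum_T|e|^2$ and $\sum_TJ_TH(e,e)$ are uniformly equivalent.

**The frozen identity.** Suppose that on each element

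$$J_TH(e_t,v)-\sum_i\langle A_{T,i}e,\partial_iv\rangle+\tfrac12\sum_F\big\langle B_F(e+e^+)+Q_F(e-e^+),v\big\rangle_F=r_T(v).\tag{11}$$

The matrices are constant in space. Viewed from the neighbor, $B_F$ changes sign and $Q_F$ is unchanged. Put $A_{T,F}=\sum_i\nu_{F,i}A_{T,i}$. If $S$ and all $SA_{T,i}$ are symmetric, taking $v=Se$ and using (1) gives

$$\begin{aligned}J_TH(e_t,Se)={}&r_T(Se)+\tfrac12\sum_F\langle(A_{T,F}-B_F)e,Se\rangle_F\\&-\tfrac12\sum_F\langle B_Fe^++Q_F(e-e^+),Se\rangle_F.\end{aligned}\tag{12}$$

Suppose both sides of an interior facet use the same $S$, with $SB_F$ symmetric. Their contributions to the last line then sum to

$$-\tfrac12\langle Q_F(e-e^+),S(e-e^+)\rangle_F.\tag{13}$$

This is nonpositive if $SQ_F$ has positive semidefinite symmetric part. On a boundary facet with $S=I$, $Q_F=|B_F|$ and $e^+=g$, the contribution is

$$\langle B_F^-g,e\rangle_F-\tfrac12\langle|B_F|e,e\rangle_F\le\tfrac12\langle B_F^-g,g\rangle_F,\tag{14}$$

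because $0\le B_F^-\le|B_F|$.

**Part (a).** For later use, let $e$ solve (3) with a right-hand side $\varrho_T\in V$. Let $A_{T,i}$ be the centroid value of $A\cdot G_i$, and let $Q_F=\lambda|B_F|$.

By (2), $J$ varies by $O(\kappa h^{d+1})$ over an element, and $A\cdot G_i$ varies by $O(\gamma h^d)$. The map $B\mapsto|B|$ is Lipschitz on symmetric matrices. Hence $A\cdot N_F-B_F$, $Q-Q_F$ and $A_{T,F}-B_F$ are all $O(\gamma h^d)$.

For small $\kappa h$, the operator $\Pi(J\,\cdot)=J_T(I+O(\kappa h))$ is invertible on $V$, and (3) gives

$$|e_t|\le C\big(\|A\|_\infty h^{-1}|e|_*+h^{-d}|\varrho_T|\big).$$

So $H(\Pi((J-J_T)e_t),v)$ is bounded by $C(\gamma h^d|e|_*+|\varrho_T|)|v|$. Thus (4) has the form (11), with

$$|r_T(v)|\le C\big(\gamma h^d|e|_*+|\varrho_T|\big)|v|.$$

Sum (12) with $S=I$, and apply (13) and (14). This gives (5) for $e$, with the additional term $C\sum_T|\varrho_T||e|$. Taking $\varrho_T=0$ proves (a).

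**Consistency for (b) and (c).** Put $\hat u=u\circ X_T$, $w=\Pi\hat u$ and $\hat f_i=f(\hat u)\cdot G_i$. The transformed equation is $J\hat u_t+\sum_i\partial_i\hat f_i=0$.

The projection $\Pi$ is bounded in the maximum norm and reproduces $P_p$. Therefore

$$w-\hat u=O(h^{p+1}),\qquad w_t-\hat u_t=O(h^p).$$

The derivatives of $\hat f_i$ of order $p+1$ are $O(h^{d+p})$. Its degree-$p$ Taylor polynomial $q_i$ thus satisfies $\hat f_i-q_i=O(h^{d+p})$ in $C^1(\hat T)$. Up to errors $O(h^{d+p})$,

$$\Pi(Jw_t)=-\sum_i\partial_iq_i,\qquad \Pi(f(w)\cdot G_i)=q_i,\qquad f^*(w,w^+)=\sum_i\nu_{F,i}q_i.$$

So $w$ satisfies (3) with residual $O(h^{d+p})$.

**Part (b).** The error $e=u_h-w$ has zero boundary data and residual $O(h^{d+p})$. The estimate proved in (a) gives $E'\le C(E+h^{2p})$ for its energy. Gronwall's inequality gives (6).

**Part (c).** Again let $e=u_h-w$. Work on the maximal time interval where $\max_T|e|\le h$. There, all values of $u_h$ and $w$ on an element and its neighbors are within $O(h)$ of the exact solution at the element's centroid.

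Define $A_{T,i}$ and $S_T$ by evaluating $f'(u)\cdot G_i$ and $S(u)$ at the element centroid. Define $B_F$, $Q_F$ and $S_F$ by evaluating $f'(u)\cdot N_F$, $Q(u,u,N_F)$ and $S(u)$ at the facet centroid. Then

$$(f(u_h)-f(w))\cdot G_i=A_{T,i}e+O(h^d|e|),$$

and likewise for the central part of the flux. Suppressing $N_F$, twice the difference of the dissipative parts is

$$Q(u_h,u_h^+)(e-e^+)+\big(Q(u_h,u_h^+)-Q(w,w^+)\big)(w-w^+),$$

which equals $Q_F(e-e^+)+O(h^d|e|_*)$.

Subtracting the two versions of (3) also gives $|e_t|\le C(h^{-1}|e|_*+h^p)$. Hence (11) holds with $|r_T(v)|\le Ch^d(|e|_*+h^p)|v|$, and $A_{T,F}-B_F=O(h^d)$.

Use (12) with $S=S_T$. Replacing $S_T$ by $S_F$ in its last line costs $O(h^d|e|_*^2)$, after which (13) applies. Since $dS_T/dt$ is bounded, $E=\sum_TJ_TH(e,S_Te)$ satisfies $E'\le C(E+h^{2p})$.

Therefore $\|e\|\le Ch^p$, and $\max_T|e|\le Ch^{p-d/2}\le h/2$ for small $h$. The last bound also holds initially. So the interval extends to $t_*$. ∎

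## 4. Proof of Theorem 2

Theorems 2 and 3 both rest on the following maximum principle. For a tuple $\zeta$, let $\zeta^{i\to m}$ denote $\zeta$ with its $i$th entry replaced by $m$.

**Lemma 5 (bisection).** *Let $\sigma:(\mathbb R^2)^n\to\mathbb R$ be continuous and vanish when all entries are equal. Suppose that for all $i\neq j$,*

$$\sigma(\zeta)=\tfrac12\sigma(\zeta^{i\to m})+\tfrac12\sigma(\zeta^{j\to m}),\qquad m=\tfrac12(\zeta_i+\zeta_j).\tag{15}$$

*Then $\sigma=0$.*

*Proof.* Let $B$ be a closed disc. Among the maximizers of $|\sigma|$ on $B^n$, choose one minimizing $\sum_i|\zeta_i|^2$. If $\zeta_i\ne\zeta_j$, both tuples on the right of (15) are also maximizers. Their average value of $\sum_i|\zeta_i|^2$ is smaller by $|\zeta_i-\zeta_j|^2/4$, a contradiction. So all entries are equal and the maximum is zero. ∎

Let a simplex $T$ have vertices $x_0,\dots,x_d$, opposite facets $F_i$, and barycentric coordinates $b_i$. For affine functions $\ell,\mu$, put

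$$\ell_i=\ell(x_i),\qquad\mu_i=\mu(x_i),\qquad\zeta_i=(\ell_i,\mu_i).$$

These are free coordinates on pairs of affine functions. We repeatedly use that the powers $\ell^q$ span $P_q$.

**Lemma 6 (rigidity of SBP).** *Let $H$ and $s_F$ be bilinear forms on $P_p(T)$ and $P_p(F)$ such that*

$$H(a\cdot\nabla u,v)+H(u,a\cdot\nabla v)=\sum_F(a\cdot n_F)\,s_F(u,v)\tag{16}$$

*for all $a,u,v$. Then there is a constant $\theta$ such that $s_F(u,v)=\theta\int_Fuv$ on every facet. Moreover, $H(u,v)=\theta\int_Tuv$ whenever $u$ or $v$ lies in $P_{p-1}$.*

For diagonal norms, and with facet exactness assumed, the last conclusion appears in [18]. Here facet exactness is proved.

*Proof.* The exact integrals satisfy (16). After subtracting a multiple of them, we may assume $s_{F_0}(1,1)=0$. Put

$$\sigma_i(\zeta)=s_{F_i}(\ell^p,\mu^p)/|F_i|.$$

This polynomial does not depend on $\zeta_i$. Take $a=x_i-x_j$ in (16) and use $|F_i|n_{F_i}=-d|T|\nabla b_i$. We obtain

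$$d|T|(\sigma_j-\sigma_i)=(\zeta_i-\zeta_j)\cdot Y,\qquad Y=p\big(H(\ell^{p-1},\mu^p),\,H(\ell^p,\mu^{p-1})\big).\tag{17}$$

In particular, $\sigma_i=\sigma_0$ wherever $\zeta_i=\zeta_0$. Since $\sigma_i$ does not depend on $\zeta_i$,

$$\sigma_i(\zeta)=\sigma_0(\zeta^{i\to\zeta_0}).\tag{18}$$

Now take distinct $i,j\ge1$ and set $\zeta_0=(\zeta_i+\zeta_j)/2$. Then (17) gives $\sigma_0=(\sigma_i+\sigma_j)/2$. By (18), $\sigma_0$ satisfies (15) as a function of $\zeta_1,\dots,\zeta_d$. It vanishes when these are equal, because $s_{F_0}(1,1)=0$.

Lemma 5 gives $\sigma_0=0$. By (18) all $\sigma_i$ vanish, and so do all $s_F$. Finally, (17) gives $Y=0$ whenever $\zeta_0,\zeta_1,\zeta_2$ are not collinear, and hence everywhere by continuity. ∎

**Necessity.** Let $H_T$ define a nonincreasing energy. Define $R_{T,F}:P_p(T)\to P_p(F)$ by

$$H_T(L_{T,F}g,v)=\int_Fg\,R_{T,F}v.$$

Stability says that $\mathcal B_a(u,u)\ge0$ for all piecewise polynomials $u$, where

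$$\mathcal B_a(u,v)=\sum_TH_T(a\cdot\nabla u,v)+\sum_{T,F}\tfrac12\big(a\cdot n-\lambda|a\cdot n|\big)\int_F(u^+-u)R_{T,F}v.$$

If $v$ is continuous, $\mathcal B_a(v,v)$ is linear in $a$ and nonnegative, so it is zero. A zero of a nonnegative quadratic form lies in its kernel. Hence $\mathcal B_a(u,v)+\mathcal B_a(v,u)=0$ for every $u$.

Take $u$ supported on $T$, and let $T'$ denote the neighbor across $F$. This gives

$$\begin{aligned}H_T(a\cdot\nabla u,v)+H_T(u,a\cdot\nabla v)={}&\tfrac12\sum_F(a\cdot n_F)\int_Fu\,(R_{T,F}v+R_{T',F}v)\\&-\tfrac\lambda2\sum_F|a\cdot n_F|\int_Fu\,(R_{T,F}v-R_{T',F}v).\end{aligned}\tag{19}$$

The last sum is even in $a$ and everything else is odd, so the last sum vanishes. The functions $a\mapsto|a\cdot n_F|$ are linearly independent, since for $d\ge2$ they are nonsmooth on distinct hyperplanes. Therefore $R_{T,F}v=R_{T',F}v$ for every continuous $v$.

Any two polynomials on $T$ and $T'$ that agree on $F$ extend to a continuous piecewise polynomial, by Lagrange interpolation. Taking the second polynomial to be zero shows that $R_{T,F}v$ depends only on $v|_F$. Thus

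$$s_F(u,v)=\int_Fu\,R_{T,F}v$$

is a form on $P_p(F)$, and it is the same from both sides. Equation (19) is now (16).

Lemma 6 applies, with $\theta_T=H_T(1,1)/|T|>0$. Neighbors share $s_F$, so all $\theta_T$ are equal. Dividing the energy by this constant gives (8) and the stated form of $H_T$.

**Sufficiency.** Test (7) with $H_T(\cdot,u)$ and use (8). As in [1],

$$\frac d{dt}\sum_TH_T(u,u)=-\lambda\sum_F|a\cdot n_F|\int_F(u-u^+)^2\le0.$$

**Uniqueness.** The space $P_{p-1}$ and the ranges of the $L_{T,F}$ together span $P_p$. Indeed, let $v$ be $H_T$-orthogonal to all of them. By (8), $v$ vanishes on $\partial T$, so $v=b_0q$ with $q\in P_{p-1}$. Then $0=H_T(q,v)=\int_Tb_0q^2$, so $v=0$.

The difference of two admissible forms $K_T$ annihilates this spanning set, so it is zero. The parameter count follows from $\dim(P_p/P_{p-1})=r$. ∎

## 5. Proof of Theorem 3

The exact solution conserves $\int v\cdot z$ for every divergence-free $z$. The scheme conserves $H_h(v_h,z)$ instead, and we show that the mismatch has size $h^p$. A related order loss for a mass-lumped Maxwell element is discussed by Egger and Radu [19].

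### 5.1 A local lower bound

Let $D=T\cup T'$ be a pair of simplices sharing a facet, viewed in $\mathbb R^d$. Let $Z(D)$ be the space of piecewise $P_p$ vector fields supported in $D$ with zero distributional divergence. For $z\in Z(D)$ and affine $\ell$, put

$$\Psi_z(\ell)=K_h(\ell^p,\,z\cdot\nabla\ell),\qquad \delta(D)=\max_{\xi\in\Xi}\ \max_{z\in Z(D),\ \|z\|\le1}|\Psi_z(\xi\cdot x)|.$$

Adding a constant to $\ell$ does not change $\Psi_z$. Also, a polynomial of degree at most $p+1$ vanishing on $\Xi$ is zero. Hence $\delta(D)=0$ if and only if every $\Psi_z$ vanishes identically.

For an affine map $X$, the Piola transform is

$$z\longmapsto \frac{DX\,z}{|\det DX|}\circ X^{-1}.$$

It preserves zero divergence and outward normal fluxes. Applied on each simplex, it identifies the spaces $Z(D)$ as the vertices move. So $\delta$ is continuous in the vertices. It is also translation invariant, and scaling gives $\delta(hD)=h^{p+d/2}\delta(D)$.

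The velocity component of the numerical flux is $\rho^*n$, where

$$\rho^*=\tfrac12(\rho_h+\rho_h^+)+\tfrac\lambda2(v_h-v_h^+)\cdot n$$

is single-valued. Testing (9) with $z\in Z(D)$ therefore gives $H_h(\partial_tv_h,z)=0$. Consequently $H_h(v_h(t),z)=0=\int v(t)\cdot z$.

Let $P$ be the elementwise $L^2$ projection. Then $K_h(Pv,z)=H_h(Pv-v_h,z)$, so

$$|K_h(Pv,z)|\le C\|v_h-v\|_{L^2(D)}\|z\|.$$

Taylor expansion of (10) at a point $x_D\in D$ gives

$$K_h(Pv,z)=\frac{\sin(|\xi|t)\sin(\xi\cdot x_D+\vartheta+p\pi/2)}{p!\,|\xi|}\,\Psi_z(\xi\cdot x)+O(h^{p+1+d/2})\|z\|.$$

For one of the two phases $\vartheta$, the second sine has modulus at least $1/\sqrt2$. Thus, if $\delta(D/h)\ge\delta_0>0$ and $h$ is small,

$$\sum_{\text{waves}}\|v_h(t)-v(t)\|_{L^2(D)}^2\gtrsim h^{2p+d}.$$

Each simplex belongs to $d+1$ pairs. It therefore suffices to prove:

$(\ast)$ *For some fixed $\delta_0>0$, the mesh has $\gtrsim h^{-d}$ pairs with $\delta(D/h)\ge\delta_0$.*

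### 5.2 Divergence-free fields detect every nonzero $K$

On one simplex $T$, let $Z_i$ consist of the divergence-free $P_p$ fields whose normal component vanishes on every facet except possibly $F_i$. Put

$$\Phi_z(\ell_0,\dots,\ell_d)=K_T(\ell^p,\,z\cdot\nabla\ell).$$

This is a homogeneous polynomial of degree $p+1$ in the vertex values. If $z$ is the Piola transform of a fixed reference field, its coefficients do not depend on the shape of $T$.

**Lemma 7.** *If $K\ne0$, there are $i$ and $z\in Z_i$ such that $\Phi_z$ depends on $\ell_i$.*

*Proof.* Choose any three vertices and label them $x_0,x_1,x_2$. Let $\partial_1,\partial_2$ be the derivatives along $e_1=x_1-x_0$ and $e_2=x_2-x_0$. For $\psi,\varphi\in P_{p+1}$, define

$$z_\varphi=(\partial_2\varphi)e_1-(\partial_1\varphi)e_2,\qquad \omega(\psi,\varphi)=K_T(\partial_1\psi,\partial_2\varphi)-K_T(\partial_2\psi,\partial_1\varphi).$$

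The form $\omega$ is antisymmetric, and

$$\omega(\ell^{p+1},\varphi)=(p+1)\Phi_{z_\varphi},\tag{20}$$

$$\omega(\ell^{p+1},\mu^{p+1})=(p+1)^2\det(\zeta_1-\zeta_0,\zeta_2-\zeta_0)\,K_T(\ell^p,\mu^p).\tag{21}$$

The field $z_\varphi$ is divergence-free and tangent to $F_j$ for $j\ge3$. For $j\le2$, its normal component on $F_j$ is a tangential derivative of $\varphi$. That component vanishes if $b_j$ divides $\varphi$.

Suppose the lemma is false. Let $b^\alpha,b^\beta$ be barycentric monomials of degree $p+1$. We claim that

$$\omega(b^\alpha,b^\beta)=0\quad\text{if }\alpha_j+\beta_j\ge1\text{ for }j=0,1,2.\tag{22}$$

By antisymmetry, we may assume that at least two of $\beta_0,\beta_1,\beta_2$ are positive. Let $z=z_{b^\beta}$. By (20), $\omega(b^\alpha,b^\beta)$ is a positive multiple of the coefficient of $\ell_0^{\alpha_0}\cdots\ell_d^{\alpha_d}$ in $\Phi_z$. There are two cases.

* If all three are positive, then $z\in Z_i$ for every $i$. So $\Phi_z$ is constant, and it is zero by homogeneity.
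* If $\beta_i=0$ for one $i\le2$, then $z\in Z_i$ and $\alpha_i\ge1$. The coefficient vanishes because $\Phi_z$ does not depend on $\ell_i$.

This proves (22).

Let $\Lambda(\zeta)$ be the polynomial in (21). By (22), none of its monomials involves all three of $\zeta_0,\zeta_1,\zeta_2$. Put $m=(\zeta_0+\zeta_1)/2$. The alternating sum of $\Lambda$ over the eight ways of replacing a subset of these three entries by $m$ is therefore zero.

The determinant in (21) vanishes if $\zeta_2$ is replaced, or if both $\zeta_0$ and $\zeta_1$ are replaced. What remains is

$$\Lambda(\zeta)=\Lambda(\zeta^{0\to m})+\Lambda(\zeta^{1\to m}).$$

Each replacement on the right halves the determinant. Dividing by it and using continuity, we find that $K_T(\ell^p,\mu^p)$ satisfies (15) for the pair $(0,1)$.

The three vertices were arbitrary, so (15) holds for every pair. Since $K_T(1,1)=0$, Lemma 5 gives $K_T=0$, a contradiction. ∎

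### 5.3 Part (b)

Label the vertices of $T$ so that $i=0$ in Lemma 7. Let $T'$ be the neighbor across $F_0$, with remaining vertex $x_0'$. Let $R:T\to T'$ be the affine map fixing $F_0$ pointwise.

Extend any $z\in Z_0$ to $T'$ by minus its Piola transform under $R$. The normal components match on $F_0$, so the extension lies in $Z(D)$. With $y=(\ell_1,\dots,\ell_d)$,

$$\Psi_z(\ell)=\Phi_z(\ell_0,y)-\Phi_z'(\ell(x_0'),y).\tag{23}$$

For a fixed reference field, the coefficients of $\Phi_z$ and $\Phi'_z$ are independent of the vertex positions.

For the field given by Lemma 7, the right side is a nonzero polynomial in the $d+2$ vertex values, since only its first term involves $\ell_0$. Fixing $\ell=\xi\cdot x$ with $\xi\in\Xi$, it is nonzero for almost all vertex positions. Then $\delta(D)>0$, and the $n^d$ scaled copies of $D$ give $(\ast)$. ∎

### 5.4 Part (a)

Now let $K$ be vertex-symmetric. Then Lemma 7 holds for every $i$, and $\Phi_z'=\Phi_z$ in (23). Also, the space $\{\Phi_z:z\in Z_0\}$ is invariant under permutations of $y$.

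**Step 1. If $\delta(D)=0$, then**

$$x_0'=-x_0+\frac2d\sum_{i=1}^dx_i.\tag{24}$$

Write $x_0'=-sx_0+\sum_{i\ge1}\beta_ix_i$, with $s>0$ and $\sum_i\beta_i=1+s$. By (23), every $z\in Z_0$ satisfies

$$\Phi_z(\ell_0,y)=\Phi_z(-s\ell_0+\beta\cdot y,\,y).\tag{25}$$

Choose $z$ with $\Phi_z$ of positive degree in $\ell_0$. Comparing leading coefficients gives $s=1$.

By permutation invariance, (25) also holds with any rearrangement $\beta'$ of $\beta$. Composing the two reflections shows that $\Phi_z(\cdot,y)$ has period $(\beta-\beta')\cdot y$. For generic $y$ it is a nonconstant polynomial, so $\beta=\beta'$. Hence every $\beta_i$ equals $2/d$.

**Step 2. If $d=2$, then $\delta(D)>0$ for every pair.**

Suppose $\delta(D)=0$. If $b_0b_1b_2$ divides $\varphi$, then $z_\varphi$ extended by zero lies in $Z(D)$. By (20), $\omega$ therefore annihilates

$$U=P_p+b_0b_1b_2P_{p-2},\qquad P_{-1}=\{0\}.$$

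This subspace has codimension three in $P_{p+1}$.

Let $\tau_0,\tau_1,\tau_2$ be the derivatives of order $p+1$ along $x_2-x_1$, $x_0-x_2$ and $x_1-x_0$. They are linear functionals on $P_{p+1}$ that vanish on $U$. Evaluating them on $b_1^pb_2$ and its cyclic permutations shows that they are independent.

A cyclic permutation of the vertices has determinant one, so it preserves $\omega$. Hence

$$\omega=c'(\tau_0\wedge\tau_1+\tau_1\wedge\tau_2+\tau_2\wedge\tau_0),$$

where $c'\ne0$ by (21). For $\varphi=b_1^pb_2$ we have $z_\varphi\in Z_0$, and $\Phi_{z_\varphi}$ is a nonzero multiple of

$$(\ell_1-\ell_0)^{p+1}-(\ell_0-\ell_2)^{p+1}.$$

This changes sign under $\ell_0\mapsto\ell_1+\ell_2-\ell_0$, contradicting (24) and (25).

**Step 3. Every ring contains a pair with $\delta>0$.**

A ring is a cycle of simplices surrounding a $(d-2)$-dimensional face. For $d=2$, the claim follows from Step 2.

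Let $d\ge3$, and suppose that all consecutive pairs in a ring have $\delta=0$. Then they satisfy the affine-invariant relation (24). Apply an affine map that makes one simplex regular. For a regular simplex, (24) is reflection in a facet, so all simplices in the ring become regular.

Their dihedral angles equal $\arccos(1/d)$ and sum to $2\pi$. But $\pi/3<\arccos(1/d)<\pi/2$, so the ring would have five simplices. This is impossible because $\cos(2\pi/5)$ is irrational.

**Step 4. Uniformity.**

After scaling by $1/h$, the simplices in (2) have bounded diameters and volumes bounded below. Rings therefore have bounded length. Up to translation they lie in a compact family of nondegenerate rings.

By Step 3 and continuity, each ring contains a pair with $\delta(D/h)\ge\delta_0$, for a fixed $\delta_0>0$. There are $\gtrsim h^{-d}$ rings, and each pair lies in $d$ of them. This proves $(\ast)$. ∎

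## 6. Proof of Theorem 4

For this equation, the scheme in (b) is

$$Mu_t+MD_xu=\sum_FR_F^{\mathsf T}W_F\,(n_xR_Fu-f^*),\qquad MD_x+D_x^{\mathsf T}M=\sum_Fn_xR_F^{\mathsf T}W_FR_F.$$

Here $M$ and $W_F$ contain positive quadrature weights, and the facet rules have degree at least $2p$. The derivative $D_x$ and the traces $R_F$ are exact on $P_p$. All operators are affine images of fixed reference operators [15, §2].

In this case let $H_T$ be the inner product defined by $M$. For $q,r\in P_p$, put $K_T(q,r)=H_T(q,r)-\int_Tqr$. Again $K_T(P_{p-1},P_p)=0$.

In both cases, let $w=Pu$ be the elementwise $L^2$ projection and put $e=u_h-w$. For a smooth periodic $\phi$, define on each square with center $(x_c,y_c)$

$$z=\phi(x_c,y_c)\Big(\frac{y-y_c}{h}\Big)^p.$$

Then $z$ is bounded and $\partial_xz=0$ in each square. It has no jumps across diagonals, and its jumps $[z]$ across vertical edges are $O(h)$. The flux vanishes on horizontal edges. Testing the scheme and the equation with $z$ gives

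$$\frac d{dt}H_h(u_h,z)=-\sum_{F\text{ vertical}}I_F\big(f^*(u_h)[z]\big),\qquad \frac d{dt}\int uz=-\sum_{F\text{ vertical}}\int_Fu[z],$$

where $I_F$ is the facet rule.

Now $f^*(u_h)=f^*(e)+f^*(w)$. The rule integrates $f^*(w)[z]$ exactly, and $f^*(w)-u=O(h^{p+1})$. The factor $[z]=O(h)$ compensates for the total edge length $h^{-1}$. Since $H_h(u_h,z)-\int uz=H_h(e,z)+K_h(w,z)$, we obtain

$$\Big|\frac d{dt}\big(H_h(e,z)+K_h(w,z)\big)\Big|\le C\big(\|e\|+h^{p+1}\big).$$

Thus, for $t\le t_*$,

$$|K_h(w(t)-w(0),z)|\le C\Big(\max_{s\le t_*}\|e(s)\|+h^{p+1}\Big).\tag{26}$$

Write $\ell=\xi_1x+\xi_2y$. Let

$$\Gamma(\xi)=\sum_TK_T(\ell^p,y^p),$$

with the sum over the two triangles of the unit square. We claim that the polynomial $\Gamma$ is nonzero. In case (a), definiteness gives $\Gamma(0,1)\ne0$.

In case (b), let $\varepsilon(\xi)$ be the quadrature error for $\ell^{2p}$ on one triangle. It is a nonzero binary form of degree $2p$. The other triangle is a point reflection of the first and has the same error. Therefore $\Gamma$ is a nonzero constant times $\partial_{\xi_2}^p\varepsilon$.

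If $\Gamma=0$, then $\xi_1^{p+1}$ divides $\varepsilon$. Each triangle has a horizontal edge, so by vertex symmetry $(\xi\cdot\tau)^{p+1}$ divides $\varepsilon$ for each of its three edge directions $\tau$. This is impossible because $3(p+1)>2p$.

Choose $\xi\in2\pi\mathbb Z^2$ with $\xi_1\Gamma(\xi)\ne0$. Take

$$u=\sin(\ell-\xi_1t),\qquad \phi=\cos(\ell+p\pi/2).$$

Taylor expansion on each square, followed by a Riemann sum, gives

$$\begin{aligned}K_h(w(t),z)&=\frac{h^p\,\Gamma(\xi)}{p!}\int\phi\,\sin(\ell-\xi_1t+p\pi/2)+O(h^{p+1})\\&=-\frac{\Gamma(\xi)\sin(\xi_1t)}{2\,p!}\,h^p+O(h^{p+1}).\end{aligned}$$

Choose $t\le t_*$ with $\sin(\xi_1t)\ne0$. Then (26) gives $\max_{s\le t_*}\|e(s)\|\gtrsim h^p$. Since $\|u-w\|=O(h^{p+1})$ in either norm, the theorem follows. ∎

## 7. Scope

Estimate (5) allows growth at a rate independent of $h$, so it does not replace the exact energy balance of split forms. Its constant depends on $p$. Theorem 2 concerns elementwise energies that are independent of the velocity, as in [1–4]. The lower bounds concern the fluxes with $Q=\lambda|A\cdot n|$, which include the upwind and central fluxes.
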